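\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\By}{\mathbf{y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

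\begin{document}

\title[Power-free values of decomposable forms]{Power-free values of decomposable forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xiao's theorem that a decomposable form in $n$ variables with non-zero discriminant takes $k$-free values with the expected density if its irreducible factors have degree at most $kn+2$. The largest primes are handled by a one-variable second moment estimate, applied along a shortest vector of a lattice. The proof includes Greaves's theorem on binary forms, and for $n\geq 4$ it allows the larger degree $kn+n-1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the proportion of points $\Bx\in\bZ^n$ at which a \emph{decomposable form} $F$ takes a $k$-free value. A form with integer coefficients is decomposable if it is a product of linear forms over $\bC$, and an integer is $k$-free if no $k$-th power of a prime divides it. We first recall some earlier results.

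For an irreducible polynomial of degree $d\geq3$ in one variable, Erd\H{o}s \cite{E} found infinitely many $(d-1)$-free values under the necessary local conditions, and Hooley \cite{Hoo} determined their density. A recent preprint of OpenAI \cite{OAI} reaches $(d-2)$-free values for all $d\geq4$ by determinant methods. Granville \cite{Gran} and Poonen \cite{Poo} treated square-free values in every degree on the $abc$-conjecture.

For binary forms whose irreducible factors have degree at most $d$, Greaves \cite{Gre} obtained the expected density when $d\leq 2k+2$. Helfgott \cite{Hel} improved the error terms for $k=2$, and Hooley \cite{Hoo1} studied inhomogeneous polynomials in two variables. Xiao \cite{X} extended Greaves's theorem to decomposable forms in $n$ variables with $d\leq kn+2$. For general square-free polynomials of degree $d$, Lapkova and Xiao \cite{LX} obtained the range $k\geq(3d+1)/4$. Our purpose is to give a simpler proof of the theorem of \cite{X}.

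Let $F=L_1\cdots L_r$, where the $L_i$ are linear forms in $n$ variables and $r\geq n\geq2$. The \emph{discriminant} of $F$ is non-zero when
\begin{equation}\label{disc}
\det(L_{i_1},\dots,L_{i_n})\neq0\qquad\text{for all } i_1<\dots<i_n.
\end{equation}
Write $|\Bx|=\max_i|x_i|$, let $\rho_F(m)$ be the number of zeros of $F$ in $(\bZ/m\bZ)^n$, and put
\[N_{F,k}(B)=\#\{\Bx\in\bZ^n: |\Bx|\leq B,\ F(\Bx)\text{ is $k$-free}\}.\]

\begin{theorem}\label{MT}
Let $F\in\bZ[x_1,\dots,x_n]$ be a decomposable form with non-zero discriminant, whose irreducible factors over $\bQ$ have degree at most $d$. Let $k\geq2$, and assume that $\rho_F(p^k)<p^{nk}$ for every prime $p$. If
\begin{equation}\label{range}
d\leq kn+\max\{2,n-1\},
\end{equation}
then
\[N_{F,k}(B)\sim(2B)^n\prod_p\left(1-\frac{\rho_F(p^k)}{p^{nk}}\right),\]
and the product converges to a positive number.
\end{theorem}

This contains \cite[Theorem 1.1]{X}, whose hypothesis is $k\geq(d-2)/n$. (The factor $B^n$ in the preprint version of that theorem should be the volume $(2B)^n$ of the box.) For $k=2$ and $n\geq4$, the admissible degree rises from $2n+2$ to $3n-1$.

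The main difficulty is to count the points where a linear factor $L$ of $F$ generates an ideal $\fu\fp^k$, with $\fp$ a prime of norm larger than $B^n$. In \cite{X} such primes are treated with Beurling--Selberg weights, Poisson summation, the Lang--Weil bound and divisor sum estimates from \cite{Hoo1}. We need none of these. We fix $\fu$ and cut the lattice $\{\Bx: L(\Bx)\in\fu\}$ into lines parallel to a shortest vector $\Bv$. Since $\Bv/q$ is not in the lattice, every sieving prime $q$ has a prime ideal factor at which $L(\Bv)$ and $\fu$ have the same valuation. This excludes half of the residue classes modulo $q$ on every line, whatever the shape of the lattice.

That observation, Lemma \ref{line}, is the step we believe to be new here. Fixing the cofactor and sieving with $k$-th power residues goes back at least to Hooley \cite{Hoo}, and factorization in a number field was used for such problems by Nair \cite{Nair}. The ranges of primes and the use of lattices come from \cite{Gre} and \cite{X}.

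We quote only textbook results. These are Hensel's lemma, the divisor bound $\tau(m)\ll_\ep m^\ep$, Minkowski's theorem that a lattice of determinant $h$ in $\bR^n$ has a vector with $0<|\Bv|\leq h^{1/n}$, and the following facts about a fixed number field. Its class group is finite, its unit group is finitely generated, it has $O(X)$ ideals of norm at most $X$, and the number of these that are prime is asymptotic to $X/\log X$ (Landau \cite{Lan}).

Section \ref{Prelim} extracts the main term and leaves three error terms. These are estimated in Sections \ref{Geom}, \ref{Ekedahl} and \ref{Turan}.

\section{Preliminaries}\label{Prelim}

Throughout, $B$ is sufficiently large, and implied constants may depend on $F$, $k$ and $\ep$. Fix $z\geq2$. Among the integer points with $|\Bx|\leq B$, let $N_1(B)$ count those with $p^k\nmid F(\Bx)$ for all $p\leq z$, and let $R(B)$ count those with $p^k\mid F(\Bx)$ for some $p>z$. Then
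\[N_1(B)-R(B)\leq N_{F,k}(B)\leq N_1(B),\]
and the Chinese Remainder Theorem gives
\[N_1(B)\sim(2B)^n\prod_{p\leq z}\left(1-\frac{\rho_F(p^k)}{p^{nk}}\right).\]
It is therefore enough to prove that
\begin{equation}\label{goal}
\rho_F(p^2)\ll p^{2n-2}\qquad\text{and}\qquad R(B)\ll B^n/z+o(B^n).
\end{equation}
Indeed, the first bound gives $\rho_F(p^k)/p^{nk}\ll p^{-2}$, so the infinite product is positive. The second then gives Theorem \ref{MT} on letting $z\to\infty$.

Both bounds are unaffected by a change of variables in $\mathrm{GL}_n(\bZ)$. We may thus assume that $a=F(\Be_1)\neq0$, where $\Be_1,\dots,\Be_n$ is the standard basis. Rescale the $L_i$ so that each has $x_1$-coefficient $a$. Then
\[a^{r-1}F=L_1\cdots L_r.\]
The coefficients of the $L_i$ are algebraic integers, because $-L_i(\Be_j)/a$ is a root of $F(t\Be_1+\Be_j)=at^r+\cdots\in\bZ[t]$. The $L_i$ are distinct by (\ref{disc}), and $\Gal(\ol\bQ/\bQ)$ permutes them. Hence
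\[D=a\prod_{i\neq j}(L_i-L_j)\]
is a non-zero polynomial in $\Bx'=(x_2,\dots,x_n)$ with integer coefficients. If $p\nmid D(\Bx')$, then $F(t,\Bx')$ has only simple roots modulo $p$.

\begin{lemma}\label{rho}
We have $\rho_F(p^2)\ll p^{2n-2}$.
\end{lemma}

\begin{proof}
We may assume that $p\nmid a$ and that $D$ is a non-zero polynomial modulo $p$. For each $\Bx'$ modulo $p^2$, the polynomial $F(t,\Bx')$ has at most $r$ roots modulo $p$. If $p\nmid D(\Bx')$, each lifts uniquely modulo $p^2$. There are $O(p^{2n-3})$ other classes $\Bx'$, and each gives at most $rp$ roots modulo $p^2$.
\end{proof}

Consequently, the primes $z<p\leq\sqrt B$ contribute to $R(B)$ at most
\[\sum_{z<p\leq\sqrt B}\rho_F(p^2)\left(\frac{2B}{p^2}+1\right)^n\ll\frac{B^n}{z}.\]
For larger primes we pass to the field $K_i$ generated by the coefficients of $L_i$.

\begin{lemma}\label{ideal}
If $p^k\mid F(\Bx)$ and $p\nmid D(\Bx')$, then $L_i(\Bx)\in\fp^k$ for some $i$ and some prime ideal $\fp$ of $K_i$ of norm $p$.
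\end{lemma}

\begin{proof}
Embed $\ol\bQ$ in $\ol\bQ_p$. The numbers $L_j(\Bx)$ are integral and their differences are units. So exactly one of them, say $L_i(\Bx)$, is not a unit, and it is divisible by $p^k$. The group $\Gal(\ol\bQ_p/\bQ_p)$ permutes the forms $L_j$ and preserves valuations, so it fixes $L_i$. Thus $K_i\subset\bQ_p$, and we take the prime $\fp$ given by this embedding.
\end{proof}

Put $\xi=B^n(\log B)^{1/2}$. Among the integer points with $|\Bx|\leq B$, let
\begin{itemize}
\item $N_2^{(i)}(B)$ count those with $0\neq L_i(\Bx)\in\fp^k$ for some ideal $\fp$ of $K_i$ of prime norm $p\in(\sqrt B,\xi]$;
\item $N_3^{(i)}(B)$ count those satisfying the same condition with $p>\xi$;
\item $N^\ast(B)$ count those for which $F(\Bx)=0$, or some prime $p>\sqrt B$ divides both $F(\Bx)$ and $D(\Bx')$.
\end{itemize}
We have shown that
\begin{equation}\label{split}
R(B)\ll\frac{B^n}{z}+N^\ast(B)+\sum_{i=1}^r\left(N_2^{(i)}(B)+N_3^{(i)}(B)\right).
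\end{equation}

From now on we fix $i$ and omit it from the notation. Let $\cO$ be the ring of integers of $K$, let $e=[K:\bQ]$, and let $G$ be the product of the $e$ conjugates of $L$. Then $G$ is an irreducible factor of $F$ over $\bQ$, so $e\leq d$. The norm of $L(\Bx)$ is $G(\Bx)\ll|\Bx|^e$. For a non-zero ideal $\fa$ of $\cO$, put
\[\Lambda(\fa)=\{\Bx\in\bZ^n: L(\Bx)\in\fa\}.\]
This lattice is the kernel of a homomorphism $\bZ^n\to\cO/\fa$, so $\det\Lambda(\fa)\leq\Nm\fa$.

\section{Geometry of numbers}\label{Geom}

Here we bound $N_2(B)$. As in \cite{Gre} and \cite{X}, the point is that a short vector can belong to few of the lattices $\Lambda(\fp^k)$. A covering argument takes the place of reduced bases. Write $\Lambda_B=\{\Bx\in\Lambda:|\Bx|\leq B\}$.

\begin{lemma}\label{lattice}
Let $\Lambda\subset\bZ^n$ be a lattice of rank $n$.
\begin{itemize}
\item[(a)] If $\Lambda_B$ spans $\bR^n$, then $\#\Lambda_B\ll B^n/\det\Lambda$.
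\item[(b)] Otherwise, $\#\Lambda_B\ll A^{n-1}\#\Lambda_{B/A}$ for every $A\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Tile $\bR^n$ by translates of the half-open parallelepiped on $n$ independent vectors of $\Lambda_B$, and let $V$ be its volume. Each tile contains $V/\det\Lambda$ points of $\Lambda$. The tiles have diameter $O(B)$, so $O(B^n/V)$ of them meet $[-B,B]^n$.

(b) A hyperplane section of $[-B,B]^n$ can be covered by $O(A^{n-1})$ cubes of side $B/A$. The differences of the points of $\Lambda$ in one cube lie in $\Lambda_{B/A}$, so there are at most $\#\Lambda_{B/A}$ such points.
\end{proof}

\begin{lemma}\label{N2}
We have $N_2(B)\ll B^n(\log B)^{-1/(2n)}$.
\end{lemma}

\begin{proof}
Let $\cP$ be the set of ideals $\fp$ that occur in $N_2(B)$, and put $m=\min\{e,n\}$. Their norms satisfy both $p\leq\xi$ and $p\ll B^e$, so $\#\cP\ll B^m(\log B)^{-1/2}$. Since $p>\sqrt B$, it is unramified and prime to $a$. Hence $a=L(\Be_1)$ generates $\cO/\fp^k\cong\bZ/p^k\bZ$, and $\det\Lambda(\fp^k)=p^k$. Lemma \ref{lattice} with $A=(\log B)^{1/(2n)}$ gives
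\[N_2(B)\ll\sum_{p>\sqrt B}\frac{B^n}{p^k}+A^{n-1}\sum_{|\Bv|\leq B/A}\#\{\fp\in\cP: L(\Bv)\in\fp\}.\]
If $L(\Bv)\neq0$, its norm is $O(B^e)$, so it lies in $O(1)$ members of $\cP$. If $L(\Bv)=0$, then all conjugates of $L$ vanish at $\Bv$. By (\ref{disc}), $m$ of these are independent, so there are $O(B^{n-m})$ such $\Bv$. Therefore
\[N_2(B)\ll B^{n-1/2}+A^{n-1}\left(\frac{B^n}{A^n}+\frac{B^n}{(\log B)^{1/2}}\right)\ll\frac{B^n}{A}.\qedhere\]
\end{proof}

\section{The Ekedahl sieve}\label{Ekedahl}

The bound for $N^\ast(B)$ is an easy case of Ekedahl's sieve \cite{Eke} (see also \cite{Poo}), which we prove directly.

\begin{lemma}\label{Nstar}
We have $N^\ast(B)\ll B^{n-1/2}$.
\end{lemma}

\begin{proof}
The non-zero polynomial $FD$ vanishes at $O(B^{n-1})$ points of the box. For each of the $O(B^{n-1})$ choices of $\Bx'$ with $D(\Bx')\neq0$, only $O(1)$ primes $p>\sqrt B$ divide $D(\Bx')$. As $p\nmid a$, the condition $p\mid F(\Bx)$ confines $x_1$ to at most $r$ classes modulo $p$. This leaves $O(\sqrt B)$ values of $x_1$.
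\end{proof}

\section{The Tur\'an sieve}\label{Turan}

It remains to deal with the largest primes.

\begin{proposition}\label{N3}
If (\ref{range}) holds, then $N_3(B)=o(B^n)$.
\end{proposition}

For a non-zero ideal $\fu$ of $\cO$, let $\cX(\fu)$ be the set of $\Bx\in\bZ^n$ with $|\Bx|\leq B$ and
\[L(\Bx)\cO=\fu\fp^k\]
for some $\fp$ of prime norm exceeding $\xi$. Every point counted by $N_3(B)$ lies in one of these sets. If $\cX(\fu)$ is non-empty, then $1\leq\Nm\fu\ll B^e\xi^{-k}$. We may therefore assume that $e>n$. By (\ref{range}), we need only consider ideals with
\[\Nm\fu\leq U=\frac{CB^{\max\{2,n-1\}}}{\log B},\]
where $C$ is a constant. Note that $U\leq B^n$.

We next choose the sieving primes. Let $\Gamma$ be the group of $\gamma\in K^\times$ for which $\gamma\cO$ is the $k$-th power of a fractional ideal. The quotient $\Gamma/K^{\times k}$ is finite, being an extension of the $k$-torsion of the class group by $\cO^\times/\cO^{\times k}$. So there is a finite Galois extension $E/\bQ$ containing $K$, the $k$-th roots of unity, and a $k$-th root of every element of $\Gamma$. In particular,
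\begin{equation}\label{power}
L(\By)/L(\Bx)\text{ is a $k$-th power in $E$ whenever }\Bx,\By\in\cX(\fu).
\end{equation}
Since $e>n$, the map $L:\bZ^n\to\cO\cong\bZ^e$ is injective by (\ref{disc}). For every prime $q$ not dividing a fixed non-zero $n\times n$ minor of its matrix, we have
\begin{equation}\label{saturated}
\Bv\in\bZ^n,\ L(\Bv)\in q\cO\quad\Longrightarrow\quad\Bv\in q\bZ^n.
\end{equation}
Let $\cQ$ be the set of primes $q\nmid k$ that satisfy (\ref{saturated}) and split completely in $E$. It does not depend on $\fu$ or $B$, and its members are congruent to $1$ modulo $k$. All but $O(\sqrt X)$ prime ideals of $E$ of norm at most $X$ lie above $\cQ$. Hence $\cQ$ has $\gg X/\log X$ members up to $X$, for large $X$.

The next lemma is a weak form of the large sieve, proved by Tur\'an's second moment method \cite{Tur}.

\begin{lemma}\label{sieve}
Suppose that $S\subset\{1,\dots,T\}$ meets at most $q/2$ residue classes modulo $q$ for every $q\in\cQ$ with $q\leq T$. Then $\#S\ll T^{3/4}$.
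\end{lemma}

\begin{proof}
We may assume that $T$ is large. Let $q$ run over the $M\gg T^{1/4}$ primes of $\cQ$ up to $T^{1/3}$. Let $f_q$ be the indicator function of $S+q\bZ$ minus its mean value. Then $|f_q|\leq1$, and $f_q\geq1/2$ on $S$. For $q\neq q'$, the product $f_qf_{q'}$ has period $qq'\leq T^{2/3}$ and mean zero. Hence
\[\frac{M^2}{4}\,\#S\leq\sum_{t=1}^T\Big(\sum_q f_q(t)\Big)^2\leq MT+M^2T^{2/3}.\qedhere\]
\end{proof}

\begin{lemma}\label{line}
If $\Nm\fu\leq B^n$, then
\[\#\cX(\fu)\ll\left(\frac{\Nm\fu}{B^n}\right)^{1/(4n)}\#\Lambda(\fu)_{2B}.\]
\end{lemma}

\begin{proof}
Let $\Bv$ be a shortest non-zero vector of $\Lambda(\fu)$, and put $T=\lfloor B/|\Bv|\rfloor$. Minkowski's theorem gives $|\Bv|\leq(\Nm\fu)^{1/n}\leq B$, so $T\gg(B^n/\Nm\fu)^{1/n}$. For $\By\in\Lambda(\fu)$, put
\[S_\By=\{t\in\{1,\dots,T\}:\By+t\Bv\in\cX(\fu)\}.\]
We claim that Lemma \ref{sieve} applies to $S_\By$, which we may suppose non-empty.

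Let $q\in\cQ$ with $q\leq T$. Then $L(\Bv)\notin q\fu$, since otherwise (\ref{saturated}) would make $\Bv/q$ a shorter vector of $\Lambda(\fu)$. As $q$ is unramified, some prime $\fq$ of $K$ above $q$ therefore satisfies
\[\ord_\fq L(\Bv)=\ord_\fq\fu.\]
Since $q\leq B<\xi$, we also have $\ord_\fq L(\Bx)=\ord_\fq\fu$ for all $\Bx\in\cX(\fu)$. Fix $t_0\in S_\By$. Then $\theta=L(\Bv)/L(\By+t_0\Bv)$ is a unit at $\fq$. For each $t\in S_\By$, the number
\[1+(t-t_0)\theta=\frac{L(\By+t\Bv)}{L(\By+t_0\Bv)}\]
is a unit at $\fq$, and is a $k$-th power in $E$ by (\ref{power}). Reduce it modulo a prime of $E$ above $\fq$. The residue field is $\bF_q$, so the result is one of the $(q-1)/k$ non-zero $k$-th powers in $\bF_q$. As $\theta$ has non-zero reduction, $t$ lies in at most $(q-1)/k<q/2$ classes modulo $q$. This proves the claim.

Each point of $\cX(\fu)$ equals $\By+t\Bv$ for exactly $T$ pairs with $1\leq t\leq T$ and $\By\in\Lambda(\fu)_{2B}$. Hence
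\[\#\cX(\fu)=\frac1T\sum_{\By\in\Lambda(\fu)_{2B}}\#S_\By\ll T^{-1/4}\,\#\Lambda(\fu)_{2B}.\qedhere\]
\end{proof}

For binary forms we also need a lower bound for the determinant. A point of $\bZ^2$ is \emph{primitive} if its coordinates are coprime.

\begin{lemma}\label{index}
If $n=2$ and $\Lambda(\fu)$ contains a primitive point $\Bx$, then $\det\Lambda(\fu)\gg\Nm\fu$.
\end{lemma}

\begin{proof}
Put $h=\det\Lambda(\fu)$, complete $\Bx$ to a basis $\Bx,\By$ of $\bZ^2$, and write
\[G(s\Bx+t\By)=g_0s^e+g_1s^{e-1}t+\dots+g_et^e.\]
Both $L(\Bx)$ and $L(h\By)$ lie in $\fu$. So the coefficients of $G(s\Bx+th\By)$ lie in the product of the conjugates of $\fu$, which is generated by $\Nm\fu$. Thus $\Nm\fu$ divides $g_0$ and $hg_1$. The discriminant of the displayed binary form equals that of $G$, a fixed non-zero integer. It is an integer polynomial in the $g_j$ which vanishes when $g_0=g_1=0$, so it is divisible by $\gcd(g_0,g_1)$. Hence $\Nm\fu\leq h\gcd(g_0,g_1)\ll h$.
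\end{proof}

\begin{proof}[Proof of Proposition \ref{N3}]
Suppose first that $n\geq3$, so that $U\leq B^{n-1}$. If $0<|\By|\leq2B$, then $L(\By)$ is non-zero and lies in at most $\tau(|G(\By)|)^e\ll B^\ep$ ideals. The point $\By=\mathbf{0}$ is counted once for each of the $O(U)$ ideals $\fu$. Lemma \ref{line} now gives
\[N_3(B)\ll B^{-1/(4n)}\sum_{\Nm\fu\leq U}\#\Lambda(\fu)_{2B}\ll B^{-1/(4n)}\left(B^{n+\ep}+U\right),\]
which is $o(B^n)$ for small $\ep$.

Now let $n=2$, so that $U\ll B^2/\log B$. If $\cX(\fu)$ contains more than two primitive points, then it spans $\bR^2$, and Lemmas \ref{lattice}(a) and \ref{index} give $\#\Lambda(\fu)_{2B}\ll B^2/\Nm\fu$. By Lemma \ref{line}, every $\cX(\fu)$ with $\Nm\fu\leq U$ therefore contains $O((B^2/\Nm\fu)^{7/8})$ primitive points. So the number of primitive points counted by $N_3(B)$ is
\[\ll\sum_{\Nm\fu\leq U}\left(\frac{B^2}{\Nm\fu}\right)^{7/8}\ll B^{7/4}U^{1/8}\ll\frac{B^2}{(\log B)^{1/8}}.\]
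Any point counted by $N_3(B)$ is $g\Bx$ with $\Bx$ primitive and $1\leq g\leq B$. Since $g<\xi$, it is prime to $\fp$, so $\Bx$ is counted as well. The box contains $O(B^2/W)$ points with $g>W$. Taking $W=(\log B)^{1/16}$, we obtain
\[N_3(B)\ll\frac{WB^2}{(\log B)^{1/8}}+\frac{B^2}{W}=o(B^2).\qedhere\]
\end{proof}

Inserting Lemmas \ref{N2} and \ref{Nstar} and Proposition \ref{N3} into (\ref{split}) gives the second bound in (\ref{goal}). The first is Lemma \ref{rho}, so Theorem \ref{MT} is proved.

\end{document}
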